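\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,bm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bL}{\bm{L}}
\newcommand{\bM}{\bm{M}}
\newcommand{\bP}{\bm{P}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bLam}{\bm{\Lambda}}
\newcommand{\bPi}{\bm{\Pi}}
\newcommand{\bpi}{{\bm{\pi}}}
\newcommand{\bw}{{\bm{w}}}
\newcommand{\bu}{{\bm{u}}}
\newcommand{\bv}{\bm{v}}
\newcommand{\be}{\bm{e}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bet}{\bm{\eta}}
\newcommand{\kamp}{\kappa_{\mathrm{AMP}}}
\DeclareMathOperator{\Diag}{Diag}
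\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{\bf Decoding from Pooled Data:\\ The Full Phase Diagram of Message Passing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Approximate Message Passing (AMP) for recovering $n$ categorical variables from the histograms of $m\sim\kappa n$ random dense pools. Its error is described by a matrix recursion called State Evolution (SE). El Alaoui, Ramdas, Krzakala, Zdeborov\'a and Jordan proved that SE converges when its initial point is large enough, located its phase transitions in three cases that reduce to scalar recursions, and conjectured that a sequence of thresholds exists in general. We prove that SE converges from every initial point, and we confirm their conjecture. For the non-informative initialization we determine all recovery thresholds, for any number of categories and any proportions $\pi_1\ge\cdots\ge\pi_d$. The categories are decoded from the rarest to the most frequent. Category $r$ is decoded if and only if $\kappa>\max_{j\ge r\vee2}\theta_j$, where $\theta_j$ is given by a variational formula that we evaluate up to an error $O(\pi_j)$, uniformly in all parameters. It follows that the threshold for full recovery lies between $\gamma^*/12$ and $\gamma^*$, where $\gamma^*n/\log n$ is the information-theoretic number of queries. The upper bound is asymptotically sharp.
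\end{abstract}

\section{Introduction}

Suppose that each member of a population belongs to one of $d$ categories, and that the categories can only be observed in aggregate: a query names a pool of individuals, and the answer is the number of members of each category in that pool. The \emph{Histogram Query Problem}, or pooled data problem, asks for the category of every individual. When the pools are large and random, the standard efficient decoder is an Approximate Message Passing (AMP) algorithm. This paper determines how many queries AMP needs, and which categories it still recovers when it is given fewer.

\subsection{The setting}

Let $d\ge2$ and $[d]=\{1,\dots,d\}$. Individual $i\in[n]$ has a category $\tau^*(i)\in[d]$, encoded as $\bx_i^*=\be_{\tau^*(i)}\in\R^d$. We observe the matrix $\bm A$ and the histograms
\[
\bm h_a=\sum_{i=1}^nA_{ai}\bx_i^*,\qquad a\in[m],
\]
where the $A_{ai}$ are independent Bernoulli variables with a fixed mean $\alpha\in(0,1)$. The empirical proportions $\bpi^{(n)}=\frac1n\sum_i\bx^*_i$ are known. As $n\to\infty$, we assume that $m/n\to\kappa>0$ and $\bpi^{(n)}\to\bpi$. We label the categories so that
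\[
\pi_1\ge\pi_2\ge\cdots\ge\pi_d>0,\qquad\text{and set}\quad S_j:=\pi_1+\cdots+\pi_j,\quad N_j:=S_j/\pi_j .
\]
Limits in $d$ or $\bpi$ are always taken after $n\to\infty$. For a vector $\bw$ of non-negative weights, we write $S_\bw=\sum_rw_r$ and $H(\bw)=\sum_rw_r\log(S_\bw/w_r)$. Logarithms are natural.

\subsection{Prior work}

\paragraph{Information-theoretic aspect}
The problem was introduced by Wang \emph{et al.}~\cite{wang}. With unlimited computation, exact recovery has a sharp threshold at $m=\gamma^*n/\log n$, where
\begin{equation}\label{gamma}
\gamma^*=\max_{2\le j\le d}\frac{2H(\pi_1,\dots,\pi_j)}{j-1}.
\end{equation}
The upper bound is due to El Alaoui \emph{et al.}~\cite{it} and the lower bound to Scarlett and Cevher~\cite{sc}. We have rewritten their formula using the chain rule for entropy.

\paragraph{Algorithmic aspect}
Our starting point is the paper~\cite{source} of El Alaoui, Ramdas, Krzakala, Zdeborov\'a and Jordan. They proposed an AMP algorithm and derived its State Evolution (SE), a recursion $\bX_{t+1}=\kappa^{-1}f(\bX_t)$ on $d\times d$ matrices. Their main theorem states that $\bX_t$ decreases to a fixed point if $\bX_0$ is a graph Laplacian dominating an explicit matrix. It does not say which fixed point is reached. They computed thresholds for $d=2$, for uniform $\bpi$, and for initial points supported on a matching. In the uniform case they placed the threshold between $(1-o(1))\frac{\log d}{d}$ and $(2+o(1))\frac{\log d}{d}$. For general $\bpi$ they gave a sufficient condition for recovery, asked whether it is necessary, and conjectured a sequence of thresholds for any initialization.

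Tan, Pascual Cobo, Scarlett and Venkataramanan~\cite{tan} later proved that SE is exact at each fixed iteration. Other designs, based on spatial coupling, allow efficient decoding with fewer queries~\cite{hm,coupled}. For scalar recursions, leading-order thresholds are known: $2p\log(1/p)$ for Bernoulli$(p)$ signals as $p\to0$, by Reeves, Xu and Zadik~\cite{rxz}, and the analogous large-alphabet limit for sparse superposition codes~\cite{bk,rgv}. To our knowledge, the limiting behavior of the matrix recursion for general $\bpi$ has remained open.

\subsection{Contributions}

We first remove the hypothesis on the initial point from the convergence theorem of~\cite{source}. SE converges to a fixed point from every positive semi-definite (PSD) matrix (Theorem~\ref{thm:conv}). As $\kappa$ varies, the limit goes through a sequence of discontinuous transitions, as conjectured (Corollary~\ref{cor:seq}).

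We then determine these transitions for the initialization that AMP uses (Theorem~\ref{thm:cascade}). The undecoded categories always form a single cluster, made of the most frequent ones, and each category has an exact threshold given by a variational formula. We evaluate this formula with an error that is uniform in $d$ and $\bpi$ (Theorem~\ref{thm:location}). This shows that the recovery threshold satisfies $\gamma^*/12\le\kamp\le\gamma^*$ (Corollary~\ref{cor:it}), and that the sufficient condition of~\cite{source} can be off by a factor of order $d/\log d$. Finally, each category is recovered without a single error, in polynomial time, above its own threshold (Corollary~\ref{cor:exact}).

\section{Approximate Message Passing and State Evolution}

This section recalls the algorithm and the recursion that describes it. For a finite set $V$, let $\cP_V$ be the set of PSD matrices indexed by $V$ whose kernel is $\mathrm{span}(\one)$. We view them as positive definite operators on $\one^\perp$, and take inverses, determinants and eigenvalues on that space. Let $\bP$ be the orthogonal projector onto $\one^\perp$. We write $\cA$ for the set of Laplacians of graphs with non-negative edge weights. A Laplacian belongs to $\cP_V$ exactly when its graph is connected. The letters $g$ and $\bg$ denote standard Gaussian variables and vectors.

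\subsection{The AMP algorithm}

Let $\bar A_{ai}=(A_{ai}-\alpha)/\sqrt{m\alpha(1-\alpha)}$ and $\bar{\bm h}_a=(\bm h_a-\alpha n\bpi^{(n)})/\sqrt{m\alpha(1-\alpha)}$, so that $\bar{\bm h}_a=\sum_i\bar A_{ai}\bx_i^*$. For $\bX\in\cP_{[d]}$ and $\one^\top\bz=1$, let $\bet(\bz,\bX)$ be the probability vector with entries proportional to $\pi_r\exp(-\frac12(\bz-\be_r)^\top\bX^{-1}(\bz-\be_r))$. We use the form of AMP analyzed in~\cite{tan}. Starting from $\hat\bx_i^0=\bpi$ and $\bm r_a^{-1}=\bm0$, it computes
\[
\bm r_a^t=\bar{\bm h}_a-\sum_i\bar A_{ai}\hat\bx_i^t+\bm B_t\bm r_a^{t-1},\qquad
\bz_i^t=\hat\bx_i^t+\sum_a\bar A_{ai}\bm r_a^t,\qquad
\hat\bx_i^{t+1}=\bet(\bz_i^t,\bX_t).
\]
Here $\bm B_0=\bm 0$, $\bm B_{t+1}=\frac1m\sum_i\partial_{\bz}\bet(\bz_i^t,\bX_t)$, and $\bX_t$ is defined next.

\subsection{State Evolution}

We will need the SE map for unnormalized weights. For $\bw\in\R_+^V\setminus\{\bm0\}$ and $\bX\succeq\bm0$, draw $\tau$ from $\bw/S_\bw$, let $\bz=\be_\tau+\bX^{1/2}\bg$ and $\bet=\E[\be_\tau\mid\bz]$, and set
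\begin{equation}\label{def_f}
f_\bw(\bX):=S_\bw\E\big[\Diag(\bet)-\bet\bet^\top\big],\qquad
\bL_\bw:=\Diag(\bw)-\bw\bw^\top/S_\bw .
\end{equation}
These are Laplacians, with edge weights $S_\bw\E[\eta_r\eta_s]$ and $w_rw_s/S_\bw$ respectively. If $\bw$ is positive and $\bX\in\cP_V$, then every edge of $f_\bw(\bX)$ has positive weight. With $f=f_\bpi$, the SE recursion of~\cite{source} is
\begin{equation}\label{se}
\bX_{t+1}=\kappa^{-1}f(\bX_t).
\end{equation}
The algorithm uses the \emph{non-informative} initialization $\bX_0=\kappa^{-1}\bL_\bpi$. In that case, the state evolution theorem of~\cite[Section~3]{tan}, applied to the signal $\bx_i^*-\bpi$ in coordinates on $\one^\perp$, gives for every fixed $t$
\begin{equation}\label{rigorous}
\frac1n\sum_{i=1}^n(\hat\bx_i^t-\bx_i^*)(\hat\bx_i^t-\bx_i^*)^\top\longrightarrow\kappa\bX_t\qquad\text{almost surely.}
\end{equation}
Thus $\kappa(\bX_t)_{rr}$ is the mean squared error on the indicator of category $r$. We say that category $r$ is \emph{decoded} if $(\bX_t)_{rr}\to0$. Only the proof of Corollary~\ref{cor:exact} uses~\eqref{rigorous}.

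\section{Analysis of the State Evolution dynamics}

We begin with general properties of $f$ and the convergence theorem. We then identify the thresholds, estimate them, and return to the algorithm.

\subsection{Analysis of the SE map $f$}

Conditional expectation minimizes the squared error, so for all $\bv\in\R^V$
\begin{equation}\label{var}
\bv^\top f_\bw(\bX)\bv=\min_{h:\R^V\to\R}\ \sum_{r\in V}w_r\E\Big[\big(v_r-h(\be_r+\bX^{1/2}\bg)\big)^2\Big].
\end{equation}
For $T\subseteq V$, let $q_T(\bX)=\one_T^\top\bX\one_T$. If $\bX\in\cA$, this is the weight of the cut between $T$ and its complement. Part~(i) of the next proposition and the factorization in~(iv) are from~\cite{source}. Part~(ii) is the concavity of the minimum mean squared error in the prior; see~\cite{wv}.

\begin{proposition}\label{prop:basic}
Let $\bX\succeq\bm0$.
\begin{itemize}
\item[(i)] If $\bX\preceq\bY$, then $f_\bw(\bX)\preceq f_\bw(\bY)\preceq\bL_\bw$.
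\item[(ii)] We have $f_{c\bw}=cf_\bw$ for $c>0$, and $f_{\bw+\bw'}(\bX)\succeq f_\bw(\bX)+f_{\bw'}(\bX)$.
\item[(iii)] Let $\bM$ be a \emph{merging}, that is, $\bM\be_r=\be_{\mu(r)}$ for a surjection $\mu:V\to V'$. Then $\bM f_\bw(\bX)\bM^\top\preceq f_{\bM\bw}(\bM\bX\bM^\top)$.
\item[(iv)] If $\bX=\bigoplus_B\bX_B$ is block diagonal and $\bX_B\one=\bm0$ for all $B$, then $f_\bw(\bX)=\bigoplus_Bf_{\bw_B}(\bX_B)$.
\item[(v)] For all $T\subseteq V$, we have $q_T(f_\bw(\bX))\le16S_\bw\,q_T(\bX)^2$.
\end{itemize}
\end{proposition}

\begin{proof}
Adding independent noise cannot decrease the minimum in~\eqref{var}, and the best constant $h$ gives $\bv^\top\bL_\bw\bv$. This proves~(i). Part~(ii) holds because~\eqref{var} is a minimum of linear functions of $\bw$. For~(iii), take $\bv=\bM^\top\bv'$ and restrict $h$ to functions of $\bM\bz$. In~(iv), the observations coming from different blocks lie in disjoint affine subspaces, so the minimization splits over the blocks.

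For~(v), let $q=q_T(\bX)$, take $\bv=\one_T$, and restrict $h$ to functions of $\one_T^\top\bz$. If $q=0$, the minimum is zero. Otherwise, let $p_0,p_1$ be the densities of $\mathcal N(0,q)$ and $\mathcal N(1,q)$, and let $a,b$ be the total weights of $V\setminus T$ and $T$. The restricted minimum is
\begin{equation}\label{bhatt}
\int\frac{ab\,p_0p_1}{ap_0+bp_1}\le\frac{\sqrt{ab}}2\int\sqrt{p_0p_1}\le\frac{S_\bw}4e^{-1/(8q)} .
\end{equation}
We conclude using $e^{-y}\le y^{-2}$ for $y>0$.
\end{proof}

Without an assumption on $\bX_0$, consecutive iterates need not be comparable, so monotonicity does not give convergence. We use a Lyapunov function instead. For positive $\bw$, $|V|\ge2$ and $\bLam\in\cP_V$, define the weighted mutual information
\[
I_\bw(\bLam):=S_\bw\,I\big(\tau;\bLam^{1/2}\be_\tau+\bg\big)\in[0,H(\bw)].
\]
The matrix I-MMSE relation (\cite[Lemma~4]{rpd}, also recalled in~\cite[Section~2.4]{rmv}) states that
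\begin{equation}\label{immse}
I_\bw\text{ is concave on }\cP_V,\qquad\text{and}\qquad\nabla I_\bw(\bLam)=\tfrac12f_\bw(\bLam^{-1}).
\end{equation}
Hence SE is the concave-convex procedure~\cite{yr} for $2I_\bw(\bLam)-\kappa\log\det\bLam$, a noiseless form of the replica-symmetric potential. The same procedure is used numerically in~\cite{rmv} for a related potential. Our potential is unbounded below, and the iterates may approach singular matrices, where $f$ needs care.\footnote{The map $f$ is not continuous on the whole PSD cone: $f(\bv\bv^\top)\ne\bm0$ exactly when $\bv$ is a non-zero multiple of some $\be_r-\be_s$.} The first lemma below lets us discard the directions that degenerate, and the second treats those that remain. Both are proved in Appendix~\ref{sec:proofs}.

\begin{lemma}\label{lem:perturb}
Fix a partition of $[d]$, and a compact set $\mathcal K_B\subset\cP_B$ for each block $B$. There is a constant $C$ with the following property. Let $\bX\in\cA$, and let $\bY=\bigoplus_B\bY_B$ be the Laplacian obtained by deleting all edges between different blocks. If $\bY_B\in\mathcal K_B$ for all $B$ and the deleted edges have total weight $\delta\le1$, then $\|f(\bX)-f(\bY)\|\le C\delta$.
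\end{lemma}

\begin{lemma}\label{lem:descent}
Let $\bw$ be positive and $|V|\ge2$. Suppose that $(\bY_t)$ stays in a compact subset of $\cP_V$ and satisfies $\bY_{t+1}=\kappa^{-1}f_\bw(\bY_t)+O(2^{-t})$. Then $\sum_t\|\bY_{t+1}-\bY_t\|<\infty$, and the limit of $\bY_t$ is a fixed point of $\kappa^{-1}f_\bw$.
\end{lemma}

We can now prove our first main result.

\begin{theorem}\label{thm:conv}
For every $\bpi$, every $\kappa>0$ and every $\bX_0\succeq\bm0$, the iterates~\eqref{se} satisfy $\sum_t\|\bX_{t+1}-\bX_t\|<\infty$. Their limit $\bX_\infty\in\cA$ is a fixed point: $\bX_\infty=\kappa^{-1}f(\bX_\infty)$. Each cut of $\bX_\infty$ has weight either zero or at least $\kappa/16$.
\end{theorem}

\begin{proof}
After dropping the first iterate, we have $\bX_t\in\cA$ and $\bX_t\preceq\kappa^{-1}\bL_\bpi$ for all $t$. Call $T\subseteq[d]$ \emph{vanishing} if $q_T(\bX_t)\le\kappa/32$ for some $t$. By Proposition~\ref{prop:basic}(v), the weight of such a cut is at least halved at every later step, so $q_T(\bX_t)=O(2^{-t})$.

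Cut weights satisfy $q_{[d]\setminus T}=q_T$ and $q_{T\cup T'}\le q_T+q_{T'}$. The vanishing sets therefore form an algebra, whose atoms partition $[d]$ into blocks. Let $\bY_t=\bigoplus_B\bY_{t,B}$ be obtained from $\bX_t$ by deleting the edges between blocks. The deleted weight is $\delta_t=\frac12\sum_Bq_B(\bX_t)=O(2^{-t})$.

A non-empty proper subset $T$ of a block $B$ is not vanishing. Hence $q_T(\bY_{t,B})\ge\kappa/32-\delta_t\ge\kappa/64$ for large $t$. The Laplacians on $B$ whose norm is below a given bound and whose non-trivial cuts all weigh at least $\kappa/64$ form a compact subset of $\cP_B$. So Lemma~\ref{lem:perturb} applies. Together with Proposition~\ref{prop:basic}(iv), it gives
\[
\bY_{t+1,B}=\kappa^{-1}f_{\bpi_B}(\bY_{t,B})+O(2^{-t}).
\]
If $|B|=1$, then $\bY_{t,B}=0$. Otherwise, Lemma~\ref{lem:descent} shows that $\bY_{t,B}$ has summable increments and converges to a fixed point of $\kappa^{-1}f_{\bpi_B}$. Since $\bX_t-\bY_t=O(2^{-t})$, the increments of $\bX_t$ are summable too. Its limit is a fixed point by Proposition~\ref{prop:basic}(iv). Finally, part~(v) gives $\kappa q_T(\bX_\infty)\le16q_T(\bX_\infty)^2$.
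\end{proof}

The sequence of thresholds conjectured in~\cite{source} follows.

\begin{corollary}\label{cor:seq}
Fix $\bX_0\in\cA$ of rank $k$, and let $\bX_\infty(\kappa)$ be the limit of~\eqref{se}. There are numbers $\kappa^{(1)}\ge\cdots\ge\kappa^{(k)}>0$ such that, for every $\kappa$ different from all of them,
\[
\rank\bX_\infty(\kappa)=\#\{i:\kappa^{(i)}>\kappa\}.
\]
As $\kappa$ increases through each $\kappa^{(i)}$, the partition of $[d]$ into connected components of $\bX_\infty(\kappa)$ becomes strictly finer, and the mean squared error $\kappa\trace\bX_\infty(\kappa)$ jumps down.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:basic}(i) and induction, each $\bX_t$ is non-increasing in $\kappa$. So are $\bX_\infty$ and $\kappa\bX_\infty=f(\bX_\infty)$. Thus the partition can only become finer as $\kappa$ grows, and the rank is $d$ minus its number of blocks.

The matrices $\bX_0$ and $f(\bX_0)$ have the same kernel. For small $\kappa$ we therefore have $\bX_1\succeq\bX_0$, and then $\bX_\infty\succeq\bX_0$. Cuts of weight zero keep weight zero, so the rank is then $k$. For $\kappa>2$ we have $q_T(\bX_\infty)\le q_T(\bL_\bpi)/\kappa\le1/(4\kappa)<\kappa/16$ for all $T$, so $\bX_\infty=\bm0$. Set $\kappa^{(i)}=\sup\{\kappa:\rank\bX_\infty(\kappa)\ge i\}$. Some cut has weight zero just above $\kappa^{(i)}$ and at least $\kappa/16$ just below it. Hence the monotone function $\kappa\bX_\infty(\kappa)$ jumps there, and so does its trace.
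\end{proof}

\subsection{The general case with the non-informative initialization}

Let $\bX^*(\bw,\kappa)$ be the limit of the iteration $\bX\mapsto\kappa^{-1}f_\bw(\bX)$ started at $\kappa^{-1}\bL_\bw$. It exists and is a fixed point, by Theorem~\ref{thm:conv} and homogeneity. It is maximal in the following sense:
\begin{equation}\label{maximal}
\bX\succeq\bm0\ \text{ and }\ f_\bw(\bX)\succeq\kappa\bX\quad\Longrightarrow\quad\bX\preceq\bX^*(\bw,\kappa).
\end{equation}
Indeed, such an $\bX$ lies below $\kappa^{-1}\bL_\bw$, and by monotonicity it lies below every later iterate. For positive $\bw$ and $|V|\ge2$, define
\begin{equation}\label{def_theta}
\theta(\bw):=\sup_{\bX\in\cP_V}\lambda_{\min}\big(\bX^{-1/2}f_\bw(\bX)\bX^{-1/2}\big)>0.
\end{equation}
Equivalently, $\theta(\bw)$ is the supremum of all $\kappa$ such that $f_\bw(\bX)\succeq\kappa\bX$ for some $\bX\in\cP_V$. It is the largest sampling rate at which the categories in $V$ can all remain confused with one another.

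\begin{lemma}\label{lem:theta}
The function $\theta$ has the following properties.
\begin{itemize}
\item[(i)] It is symmetric, homogeneous of degree one, and non-decreasing in each weight.
\item[(ii)] We have $\theta(\bw)\le\theta(\bM\bw)$ for every merging $\bM$ onto at least two categories.
\item[(iii)] We have $\theta(\bw)\le2H(\bw)/(|V|-1)$.
\item[(iv)] There is $\bX\in\cP_V$ with $f_\bw(\bX)=\theta(\bw)\bX$.
\end{itemize}
\end{lemma}

\begin{proof}
Part~(i) follows from Proposition~\ref{prop:basic}(ii). Part~(ii) follows from Proposition~\ref{prop:basic}(iii), since $\bM\bX\bM^\top\in\cP_{V'}$ whenever $\bX\in\cP_V$.

For~(iii), suppose that $f_\bw(\bX)\succeq\kappa\bX$ with $\bX\in\cP_V$, and let $\bLam=\bX^{-1}$. The function $s\mapsto I_\bw(s\bLam)$ is concave and non-negative on $(0,\infty)$, so its derivative at $s=1$ is at most its value there. By~\eqref{immse},
\[
\kappa(|V|-1)\le\trace\big(\bLam f_\bw(\bX)\big)=2\langle\nabla I_\bw(\bLam),\bLam\rangle\le2I_\bw(\bLam)\le2H(\bw).
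\]

For~(iv), normalize $S_\bw=1$. If $\kappa<\theta(\bw)$, then $\bX^*(\bw,\kappa)$ is connected by~\eqref{maximal}. Its non-trivial cuts then weigh at least $\kappa/16$, by Theorem~\ref{thm:conv}. So these matrices stay in a compact subset of $\cP_V$ as $\kappa\uparrow\theta(\bw)$. Since $f_\bw$ is continuous on $\cP_V$, any limit point has the required property.
\end{proof}

Our second main result describes the phase diagram. Set
\begin{equation}\label{def_kappa}
\theta_j:=\theta(\pi_1,\dots,\pi_j)\quad(2\le j\le d),\qquad
\kappa_r:=\max_{j\ge r\vee2}\theta_j\quad(1\le r\le d),
\end{equation}
so that $\kappa_1=\kappa_2\ge\kappa_3\ge\cdots\ge\kappa_d>0$.

\begin{theorem}\label{thm:cascade}
For every $\bpi$ and $\kappa>0$, the graph of $\bX^*(\bpi,\kappa)$ is complete on the set $\{r:\kappa\le\kappa_r\}$ and has no other edges. Consequently:
\begin{itemize}
\item[(i)] From the non-informative initialization, category $r$ is decoded if and only if $\kappa>\kappa_r$. In that case it is decoded from every initialization.
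\item[(ii)] From the non-informative initialization, $\bX_t\to\bm0$ if and only if
\[
\kappa>\kamp:=\max_{2\le j\le d}\theta(\pi_1,\dots,\pi_j).
\]
\end{itemize}
Moreover, $\kappa_r=\kappa_s$ whenever $\pi_r=\pi_s$.
\end{theorem}

\begin{proof}
Write $\bX^*=\bX^*(\bpi,\kappa)$. Say that $B\subseteq[d]$ \emph{survives} if $|B|\ge2$ and $\theta(\bpi_B)\ge\kappa$. We start with two observations.

First, every component $C$ of $\bX^*$ with $|C|\ge2$ survives and is complete. Indeed, $\bX^*_C\in\cP_C$, and $f_{\bpi_C}(\bX_C^*)=\kappa\bX_C^*$ by Proposition~\ref{prop:basic}(iv).

Second, every surviving set $B$ lies inside one component of $\bX^*$. To see this, take the matrix given by Lemma~\ref{lem:theta}(iv) for $\bpi_B$, and pad it with zeros to a $d\times d$ matrix $\bX$. Then $f(\bX)\succeq\kappa\bX$ by Proposition~\ref{prop:basic}(iv), so $\bX\preceq\bX^*$ by~\eqref{maximal}. For each component $C$ of $\bX^*$ we get $q_C(\bX)=0$, which means that $\one_C$ is constant on $B$.

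Now let $C$ be a component with $|C|\ge2$. Let $r\in C$, and suppose that some $s\notin C$ has $\pi_s\ge\pi_r$. By Lemma~\ref{lem:theta}(i), the set $(C\setminus\{r\})\cup\{s\}$ survives, so it lies inside one component. It meets $C$, so $s\in C$, a contradiction. Hence $C$ contains every category that is at least as frequent as one of its members. In particular $C=\{1,\dots,|C|\}$, so there is at most one such component, and it never separates two categories of equal proportion.

If $r$ belongs to this component, then $|C|\ge r\vee2$ and $\theta_{|C|}\ge\kappa$, so $\kappa\le\kappa_r$. Conversely, if $\kappa\le\kappa_r$, then $\{1,\dots,j\}$ survives for some $j\ge r\vee2$, so $r$ is not isolated. This identifies the graph. Finally, the limit from any other initialization is a fixed point, so it lies below $\bX^*$ by~\eqref{maximal}.
\end{proof}

This also identifies the limit for every initial point allowed in~\cite{source}. There, $\bX_0$ has components $V_1,\dots,V_K$ and dominates $\kappa^{-1}\bigoplus_k\bL_{\bpi_{V_k}}$. On the block $V_k$, the iterate $\bX_1$ then lies between $\bX^*(\bpi_{V_k},\kappa)$ and $\kappa^{-1}\bL_{\bpi_{V_k}}$. The limit is therefore $\bigoplus_k\bX^*(\bpi_{V_k},\kappa)$, and by homogeneity Theorem~\ref{thm:cascade} applies to each block.

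\subsection{The location of the thresholds}

The definition of $\theta_j$ involves an optimization over $\binom j2$ parameters. We now show that $\theta_j/\pi_j$ is determined, up to a bounded error, by the single number $N_j=S_j/\pi_j\ge2$. Let $\Phi$ be the standard Gaussian distribution function, and for $L>0$ let
\[
\psi(L):=\max_{x>0}\ x^2\,\Phi\Big(\frac Lx-\frac x2\Big).
\]
The same Gaussian tail approximates the error of the sparse binary channel in~\cite{rxz}.

\begin{theorem}\label{thm:location}
There is an absolute constant $C_0$ such that, for all $d$, all $\bpi$ and all $2\le j\le d$,
\begin{gather}
\tfrac13\pi_j\log N_j\ \le\ \theta_j\ \le\ 2H(S_{j-1},\pi_j)\ \le\ 4\pi_j\log N_j,\label{coarse}\\
\psi(\log N_j)-C_0\ \le\ \theta_j/\pi_j\ \le\ \psi(\log N_j)+2\log2.\label{fine}
\end{gather}
Moreover, as $L\to\infty$,
\begin{equation}\label{expansion}
\psi(L)=2L-\sqrt{8L\log L}+O\big(\sqrt{L/\log L}\,\big).
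\end{equation}
\end{theorem}

The proof is in Appendix~\ref{sec:proofs}. The idea behind~\eqref{fine} is to use Lemma~\ref{lem:theta}(ii) in both directions. Merging the first $j-1$ categories gives a binary problem with a larger threshold. Splitting all categories into pieces of weight $\pi_j$ gives a symmetric problem with a smaller one. These two scalar thresholds differ by $O(\pi_j)$.

As a consequence, the algorithmic threshold is governed by the information-theoretic constant~\eqref{gamma}.

\begin{corollary}\label{cor:it}
For all $d$ and $\bpi$,
\[
\gamma^*/12\le\kamp\le\gamma^* .
\]
Along any sequence of pairs $(d,\bpi)$ with $\gamma^*/\pi_2\to\infty$, we have $\kamp/\gamma^*\to1$.
\end{corollary}

\begin{proof}
The upper bound follows from Lemma~\ref{lem:theta}(iii). Let $H_j=H(S_{j-1},\pi_j)$, and let $i$ be an index maximizing $H_j$. The chain rule gives $H(\pi_1,\dots,\pi_j)=H_2+\cdots+H_j$. Hence, by~\eqref{coarse},
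\[
\gamma^*\le2H_i\le4\pi_i\log N_i\le12\theta_i\le12\kamp .
\]
If $\gamma^*/\pi_2\to\infty$, these inequalities and $\pi_i\le\pi_2$ force $N_i\to\infty$. Since $H_i\le\pi_i(\log N_i+1)$, we obtain from~\eqref{fine} and~\eqref{expansion}
\[
\frac{\kamp}{\gamma^*}\ge\frac{\theta_i}{2H_i}\ge\frac{\psi(\log N_i)-C_0}{2\log N_i+2}\longrightarrow1.\qedhere
\]
\end{proof}

Thus the number of queries needed by AMP exceeds the optimal number by a factor between $\frac1{12}\log n$ and $\log n$, whatever $d$ and $\bpi$ are.

\subsection{Special cases}

\paragraph{The binary case}
When $|V|=2$, the observation is one-dimensional, and the integral in~\eqref{bhatt} equals $f_\bw(\bX)_{11}$ for $\bX\in\cP_V$. Putting $x=q^{-1/2}$ gives
\begin{equation}\label{binary}
\theta(a,b)=\sup_{x>0}\ \E\left[\frac{ab\,x^2}{a+be^{xg+x^2/2}}\right].
\end{equation}
This recovers the binary and matching thresholds of~\cite{source}.

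\paragraph{The symmetric case}
Let $\bpi$ be uniform. By Theorem~\ref{thm:cascade}, all the $\kappa_r$ equal $\theta_d$, and SE tends to zero from every initial point exactly when $\kappa>\theta_d$. Since $\bL_\bpi$ is a multiple of $\bP$, this is the threshold $\kappa^*_{\mathrm{sym}}(d)$ of~\cite{source}. Theorem~\ref{thm:location} gives
\[
d\,\kappa^*_{\mathrm{sym}}(d)=\psi(\log d)+O(1)=2\log d-(1+o(1))\sqrt{8\log d\,\log\log d}.
\]
The leading constant agrees with the one known for sparse superposition codes~\cite{bk,rgv}.

\paragraph{Geometric proportions}
All $d-1$ thresholds can be distinct. Take $\pi_j\propto\rho^j$ with $\rho<1/24$. For $j\ge2$ we have $N_j\ge1+1/\rho$, so $N_{j+1}=1+N_j/\rho\le N_j^2$. By~\eqref{coarse}, $\theta_{j+1}\le8\rho\pi_j\log N_j<\theta_j$. Hence $\kappa_2>\kappa_3>\cdots>\kappa_d$.

\paragraph{One dominant category}
The sufficient condition for recovery in~\cite{source} is
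\[
\kappa>\kappa^*:=\sup_{\bX\in\cA\setminus\{\bm0\}}\frac{\lambda_{\max}(f(\bX))}{\lambda_{\max}(\bX)} .
\]
It is not necessary. Take $\pi_1=\frac12$ and $\pi_r=\frac1{2(d-1)}$ for $r\ge2$. By~\eqref{coarse}, $\kamp\le2\log(2d)/(d-1)$. On the other hand, $\bpi$ is the average of the vectors $(\be_1+\be_r)/2$ over $r\ge2$. Proposition~\ref{prop:basic}(ii) and symmetry give
\[
\kappa^*\ge f(\bP)_{11}\ge f_{(\be_1+\be_2)/2}(\bP)_{11}.
\]
The right side is the mean squared error for the label of one of two equally likely points at distance $\sqrt2$, observed in standard Gaussian noise. It is a positive constant independent of $d$. Therefore $\kappa^*/\kamp=\Omega(d/\log d)$.

\subsection{Exact recovery}

By~\eqref{rigorous}, AMP recovers a decoded category up to an arbitrarily small fraction of errors. A standard compressed sensing step removes the remaining errors.

\begin{corollary}\label{cor:exact}
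If $\kappa>\kappa_r$, then a constant number of AMP iterations followed by one linear program recovers the set $\{i:\tau^*(i)=r\}$ exactly, with probability tending to one. In particular, $\tau^*$ is recovered exactly in polynomial time when $\kappa>\kamp$, and hence when $\kappa>\gamma^*$. If $\kappa\le\kappa_r$, then for every $t$, almost surely,
\[
\lim_{n\to\infty}\frac1n\sum_{i=1}^n(\hat x^t_{ir}-x^*_{ir})^2\ge\frac{\kappa_r^2}{16}.
\]
\end{corollary}

\begin{proof}
The entries of $\sqrt m\bar{\bm A}$ are independent, centered, bounded and of unit variance. By~\cite{ct,mpt}, there is $\epsilon=\epsilon(\kappa,\alpha)>0$ such that, with probability tending to one, every $\bv\in\R^n$ with at most $\epsilon n$ non-zero entries is the unique minimizer of $\|\bu\|_1$ subject to $\bar{\bm A}\bu=\bar{\bm A}\bv$.

If $\kappa>\kappa_r$, choose $t$ with $\kappa(\bX_t)_{rr}<\epsilon/4$, and round each $\hat x^t_{ir}$ to the nearest $y_i\in\{0,1\}$. Each wrong entry contributes at least $1/4$ to the squared error. By~\eqref{rigorous}, the vector $\bv=(x^*_{ir}-y_i)_{i\le n}$ has at most $\epsilon n$ non-zero entries for large $n$. Since $\bar{\bm A}\bv$ can be computed from the data, $\ell_1$ minimization returns $\bv$.

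If $\kappa\le\kappa_r$, then $\bX_t\succeq\bX^*(\bpi,\kappa)\succeq\bX^*(\bpi,\kappa_r)$. Hence
\[
\kappa\bX_t\succeq f(\bX^*(\bpi,\kappa))\succeq f(\bX^*(\bpi,\kappa_r))=\kappa_r\bX^*(\bpi,\kappa_r).
\]
By Theorem~\ref{thm:cascade}, the vertex $r$ is not isolated in $\bX^*(\bpi,\kappa_r)$. By Theorem~\ref{thm:conv}, its diagonal entry is at least $\kappa_r/16$. Now apply~\eqref{rigorous}.
\end{proof}

\section{Conclusion}

State Evolution for pooled data converges from every initial point. From the non-informative one, it decodes the categories in order of increasing frequency, through at most $d-1$ discontinuous transitions. The sets that obstruct AMP consist of the $j$ most frequent categories, and the same sets determine the information-theoretic threshold~\eqref{gamma}. Two questions remain. One is to identify the bounded term in~\eqref{fine}. The other is whether some polynomial-time algorithm succeeds below $\kamp$ on the random dense design, since our negative results concern AMP only.

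\appendix

\section{Omitted proofs}\label{sec:proofs}

We first check that, for positive $\bw$, the functions $I_\bw$ and $f_\bw$ are real analytic on $\cP_V$. With $p_r=w_r/S_\bw$, we have
\[
I_\bw(\bLam)=-\sum_rw_r\E\log\Big(p_r+\sum_{s\ne r}p_se^{a_{rs}}\Big),
\]
where $a_{rs}=\bg^\top\bLam^{1/2}(\be_s-\be_r)-\frac12(\be_s-\be_r)^\top\bLam(\be_s-\be_r)$. For fixed $r$, the vector $\bm a=(a_{rs})_{s\ne r}$ is Gaussian, with mean and covariance linear in $\bLam$. The covariance is invertible because the vectors $\be_s-\be_r$ form a basis of $\one^\perp$. The logarithm is a function of $\bm a$ with linear growth that does not depend on $\bLam$. The density of $\bm a$ extends holomorphically to a complex neighborhood of any given $\bLam$, where it is bounded by $Ce^{-c\|\bm a\|^2}$. Hence $I_\bw$ is analytic, and by~\eqref{immse} so is $f_\bw$.

\subsection{Proof of Lemma~\ref{lem:perturb}}

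Let $\bPi$ be the orthogonal projector onto the span of the vectors $\one_B$, which is the kernel of $\bY$. By compactness, $\bY\succeq c(\bI-\bPi)$ for some $c>0$ depending only on the sets $\mathcal K_B$. The matrix $\bX-\bY$ is PSD with trace $2\delta$. Hence
\[
\bY\preceq\bX\preceq\bY+2\delta\bI\preceq\bY'+2\delta\bPi,\qquad\text{where }\bY':=(1+2\delta/c)\bY.
\]
We compare the observations $\bz'=\be_\tau+(\bY')^{1/2}\bg$ and $\bz=\bz'+\sqrt{2\delta}\,\bPi\bg'$, where $\bg'$ is an independent copy of $\bg$. They have the same image under $\bI-\bPi$. Also $\bPi\bz'=\one_B/|B|$, where $B$ is the block containing $\tau$. The points $\one_B/|B|$ are at distance at least $\sqrt{2/d}$ from one another. So rounding $\bPi\bz$ to the nearest of them reconstructs $\bz'$ from $\bz$, unless $2\delta\|\bPi\bg'\|^2\ge1/(2d)$. By Markov's inequality, this has probability at most $4d^2\delta$.

Let $\bv$ be a unit vector. In~\eqref{var}, apply the optimal estimator for $\bz'$ to the reconstruction. This estimator takes values in $[-1,1]$, so its squared error is always at most $4$. Together with monotonicity, this gives
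\[
f(\bY)\preceq f(\bX)\preceq f(\bY'+2\delta\bPi)\preceq f(\bY')+16d^2\delta\,\bI .
\]
Finally, $f(\bY')-f(\bY)=O(\delta)$, by Proposition~\ref{prop:basic}(iv) and because each $f_{\bpi_B}$ is Lipschitz on compact subsets of $\cP_B$. \qed

\subsection{Proof of Lemma~\ref{lem:descent}}

We follow the standard argument for descent methods with analytic cost functions~\cite{ama}. It rests on the {\L}ojasiewicz inequality~\cite{loj}: if $G$ is real analytic near $p$, then there are $\beta\in(0,1)$ and $C$ such that $|G-G(p)|^\beta\le C\|\nabla G\|$ near $p$. Below, $c$ and $C$ are positive constants independent of $t$, whose values may change.

Let $\bLam_t=\bY_t^{-1}$, $\bm\Delta_t=\bLam_{t+1}-\bLam_t$ and $\bm E_t=f_\bw(\bY_t)-\kappa\bY_{t+1}=O(2^{-t})$. The $\bLam_t$ stay in a compact subset of $\cP_V$, so $\|\bY_{t+1}-\bY_t\|\le C\|\bm\Delta_t\|$. Set
\[
\Psi(\bLam)=2I_\bw(\bLam)-\kappa\log\det\bLam .
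\]
By~\eqref{immse} and the strong concavity of $\log\det$ on bounded sets,
\begin{align*}
2I_\bw(\bLam_{t+1})-2I_\bw(\bLam_t)&\le\langle f_\bw(\bY_t),\bm\Delta_t\rangle,\\
\log\det\bLam_t-\log\det\bLam_{t+1}&\le-\langle\bY_{t+1},\bm\Delta_t\rangle-c\|\bm\Delta_t\|^2 .
\end{align*}
Adding $\kappa$ times the second line to the first, we get
\[
\Psi(\bLam_{t+1})-\Psi(\bLam_t)\le\langle\bm E_t,\bm\Delta_t\rangle-\kappa c\|\bm\Delta_t\|^2\le C4^{-t}-\tfrac12\kappa c\|\bm\Delta_t\|^2 .
\]
Moreover, $\nabla\Psi(\bLam_t)=f_\bw(\bY_t)-\kappa\bY_t=\bm E_t+\kappa(\bY_{t+1}-\bY_t)$.

We absorb the error terms with one extra variable. Let $G(\bLam,y)=\Psi(\bLam)+Ky^2$, and set $G_t=G(\bLam_t,2^{-t})$ and $\sigma_t=\|\bm\Delta_t\|+2^{-t}$. For a large enough constant $K$, the preceding estimates give
\begin{equation}\label{descent}
G_t-G_{t+1}\ge c\sigma_t^2,\qquad\|\nabla G(\bLam_t,2^{-t})\|\le C\sigma_t .
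\end{equation}
So $G_t$ decreases strictly to a finite limit $G_\infty$. The limit points of $(\bLam_t,2^{-t})$ form a compact set on which $G=G_\infty$. Cover this set by finitely many neighborhoods on which the {\L}ojasiewicz inequality holds, and let $\beta<1$ be the largest of their exponents. Then $(G_t-G_\infty)^\beta\le C\sigma_t$ for all large $t$. By the concavity of $x\mapsto x^{1-\beta}$ and~\eqref{descent},
\[
(G_t-G_\infty)^{1-\beta}-(G_{t+1}-G_\infty)^{1-\beta}\ge(1-\beta)\frac{G_t-G_{t+1}}{(G_t-G_\infty)^\beta}\ge c\sigma_t .
\]
The left side telescopes, so $\sum_t\sigma_t<\infty$. Hence $\bY_t$ has summable increments and converges in $\cP_V$. The limit is a fixed point because $f_\bw$ is continuous there. \qed

\subsection{Proof of Theorem~\ref{thm:location}}

By homogeneity we may work with $\bw=(\pi_1,\dots,\pi_j)/\pi_j$. Its smallest entry is $1$, its sum is $N=N_j\ge2$, and $\theta(\bw)=\theta_j/\pi_j$. Let $L=\log N$.

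Both lower bounds use the following test matrices. Given positive numbers $x_r$, let $u_r=x_r^{-2}$. Then $\Diag(\bu)=\bL_\bu+\bu\bu^\top/S_\bu$. The extra noise in the direction $\bu$ can be read from $\one^\top\bz$ and removed, so $f_\bw(\bL_\bu)=f_\bw(\Diag(\bu))$. Under the law $\mathcal N(\bm0,\Diag(\bu))$, the likelihood ratios of the categories are the independent variables $\ell_r=e^{x_rg_r-x_r^2/2}$. By~\eqref{def_f}, for any weight vector $\bw$ and $r\ne s$,
\begin{equation}\label{edges}
-f_\bw(\bL_\bu)_{rs}=w_rw_s\E\Big[\frac{\ell_r\ell_s}{Z}\Big],\qquad Z=\sum_iw_i\ell_i .
\end{equation}

\paragraph{Proof of~\eqref{coarse}.}
By Lemma~\ref{lem:theta}(ii) and (iii), $\theta(\bw)\le\theta(N-1,1)\le2H(N-1,1)$. Also $H(N-1,1)\le2L$, because $(1-p)\log\frac1{1-p}\le p\log\frac1p$ for $p=1/N\le\frac12$.

For the lower bound take $\bu=\bw/L$, so that $x_r^2=L/w_r$ and $\bL_\bu=\bL_\bw/L$. The function $y\mapsto y(e^{L/y}-1)$ is decreasing and $w_r\ge1$, so
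\[
\E[\ell_r\ell_sZ]=N+w_r(e^{L/w_r}-1)+w_s(e^{L/w_s}-1)\le3N .
\]
Jensen's inequality under the probability measure with density $\ell_r\ell_s$ gives $\E[\ell_r\ell_s/Z]\ge1/(3N)$. By~\eqref{edges}, every edge of $f_\bw(\bL_\bu)$ weighs at least a third of the same edge of $\bL_\bw$. Hence $f_\bw(\bL_\bu)\succeq\frac13\bL_\bw=\frac L3\bL_\bu$, and $\theta(\bw)\ge L/3$.

\paragraph{The function $\psi$ and the proof of~\eqref{expansion}.}
Substitute $y=L/x-x/2$, that is, $x=\sqrt{y^2+2L}-y$. Then $\psi(L)=\max_{y\in\R}x^2\Phi(y)$. The maximum exists because $x^2\Phi(y)\to0$ as $y\to\pm\infty$.

For fixed $y$ we have $\partial_L(x^2)=2x/(x+y)>0$. This is at most $2$ if $y\ge0$. It is at most $4$ if $y<0$, and then $\Phi(y)\le\frac12$. So $\psi$ is increasing and $2$-Lipschitz.

From now on let $(x,y)$ be a maximizer, and let $\phi=\Phi'$. Since $\partial_yx=-x/(x+y)$, the first-order condition reads
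\begin{equation}\label{foc}
\phi(y)=\frac{2\Phi(y)}{x+y}=\frac{2\Phi(y)}{\sqrt{y^2+2L}} .
\end{equation}
As $L\to\infty$, this forces $\phi(y)/\Phi(y)\to0$, so $y\to+\infty$. Taking logarithms gives $y^2=\log(y^2+2L)+O(1)$, and so $y^2=\log L+O(1)$. Therefore
\[
x^2=2L+2y^2-2y\sqrt{y^2+2L}=2L-\sqrt{8L\log L}+O\big(\sqrt{L/\log L}\,\big).
\]
By~\eqref{foc}, $x^2(1-\Phi(y))\le x^2\phi(y)/y\le2x/y=O(\sqrt{L/\log L})$. This proves~\eqref{expansion}.

\paragraph{The upper bound in~\eqref{fine}.}
Let $\xi$ be independent of $g$, with $\Pr(\xi>a)=1/(1+e^a)$, and let $\xi_+=\max(\xi,0)$. Then $\E\xi_+=\log2$. For every $b>0$,
\[
\E\left[\frac{b^2}{1+e^{bg+b^2/2-L}}\right]
=b^2\Pr\Big(\xi>bg+\frac{b^2}2-L\Big)
=\E\Big[b^2\Phi\Big(\frac{L+\xi}b-\frac b2\Big)\Big]\le\E\psi(L+\xi_+).
\]
Since $\psi$ is $2$-Lipschitz, the right side is at most $\psi(L)+2\log2$. By~\eqref{binary}, the supremum over $b$ of the left side is $\theta(N,1)$. By Lemma~\ref{lem:theta}, $\theta(N,1)\ge\theta(N-1,1)\ge\theta(\bw)$.

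\paragraph{The lower bound in~\eqref{fine}.}
Since $\theta>0$ and $\psi$ is increasing, it suffices to treat $L$ larger than an absolute constant. We may then assume that $N\ge4$ and that the maximizer satisfies $0\le y\le x/2$.

Let $k=\sum_r\lfloor w_r\rfloor$, so that $N/2\le k\le N$. The vector $(\lfloor w_r\rfloor)_r$ is a merging of the all-ones vector $\one_k$, and it lies below $\bw$. By Lemma~\ref{lem:theta}, $\theta(\bw)\ge\theta(\one_k)$.

For the weights $\one_k$, take every $x_r$ equal to $x$, so that $\bL_\bu=x^{-2}\bP$. By symmetry, $f_{\one_k}(\bL_\bu)=\lambda\bP$ for some $\lambda>0$, and thus $\theta(\one_k)\ge x^2\lambda$. Let $W=\sum_{r=2}^k\ell_r$. Tilting by $\ell_r$ shifts $g_r$ by $x$, so under the tilted measure $\ell_r$ has the law of $e^{xg+x^2/2}=Ne^{x(g-y)}$. Summing~\eqref{edges} over the edges at vertex $1$ gives
\begin{equation}\label{lambda}
\lambda\ge f_{\one_k}(\bL_\bu)_{11}=\E\left[\frac{\ell_1W}{\ell_1+W}\right]=\E\left[\frac{W}{W+Ne^{x(g-y)}}\right],
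\end{equation}
with $g$ independent of $W$. We control the errors through
\[
J:=\E\big[e^{x(g-y)}1_{\{g\le y\}}\big]=\int_0^\infty e^{-xs}\phi(y-s)\,\mathrm ds\le\frac{\phi(y)}{x-y}\le\frac2{x^2-y^2}\le\frac4{x^2},
\]
where we used $\phi(y-s)\le\phi(y)e^{ys}$ and~\eqref{foc}.

By the same tilting, the truncated variable $\ell_r1_{\{\ell_r\le N\}}$ has mean $\Phi(y)\ge\frac12$ and second moment $NJ$. Since $N/4\le k-1\le N$, the sum of these variables over $2\le r\le k$ has mean at least $N/8$ and variance at most $N^2J$. This sum is at most $W$, so Chebyshev's inequality gives
\[
\Pr(W<N/16)\le256J .
\]
The last fraction in~\eqref{lambda} is non-negative, and it is at least $1-16e^{x(g-y)}-1_{\{W<N/16\}}$. Integrating over the event $\{g\le y\}$, we get $\lambda\ge\Phi(y)-272J$. Therefore
\[
\theta(\bw)\ge x^2\Phi(y)-272x^2J\ge\psi(L)-1088,
\]
which completes the proof. \qed

\end{document}
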